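\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VG}{{\rm VG}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\title{Short proofs for vertex generated polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note we give a short proof of the theorem of Artstein-Avidan, Falah and Slomka that a $\lambda$-vertex generated polytope remains so when a segment is added to it. The proof uses only the definition of an extreme point, and needs no faces, normal cones or separation. We also simplify the proofs of their two other main theorems by explicit constructions: of a zonotope whose addition makes a given polytope vertex generated, and of vertex generated polygons approximating a planar convex body. Finally, we exhibit two vertex generated polygons whose sum is not vertex generated.
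\end{abstract}

\section{Introduction}

Let $P\subset\RR^n$ be a polytope with vertex set $V(P)$, and let $0<\lambda\le 1/2$. This note rests on the remark that an average can be moved in every direction in which one of its terms can. That is, if $p=(1-\lambda)y+\lambda v$ with $y,v\in P$, then
\begin{equation}\label{eq:move}
v+z\in P\quad\Longrightarrow\quad p+\lambda z=(1-\lambda)y+\lambda(v+z)\in P.
\end{equation}
We apply it to the following classes, introduced by Artstein-Avidan, Falah and Slomka in \cite{AFS}.

\begin{definition}
Put $G_\lambda(P)=(1-\lambda)P+\lambda V(P)$, which is a subset of $P$. If $G_\lambda(P)=P$, then $P$ is called ``$\lambda$-vertex generated'', and we write $P\in\VG(\RR^n,\lambda)$. When $\lambda=1/2$ it is omitted from both the name and the notation.
\end{definition}

The finitely many compact sets $(1-\lambda)P+\lambda v$, $v\in V(P)$, shrink continuously as $\lambda$ grows. So $G_\lambda(P)=P$ is equivalent to $\sup\{\mu:G_\mu(P)=P\}\ge\lambda$, which is the form of the definition in \cite{AFS}. This supremum is a renormalization of Schneider's non-convexity index \cite{Sch75} of the set $V(P)$. For that index see the survey \cite{FMMZ}, and for a recent generalization see \cite{Meyer}.

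Our main purpose is to give a simpler proof of the first main result of \cite{AFS}.

\begin{theorem}[{\cite[Theorem 1.2]{AFS}}]\label{thm:seg}
Let $n\ge1$ and $0<\lambda\le1/2$. If $P\in\VG(\RR^n,\lambda)$ and $\ell\subset\RR^n$ is a segment, then $P+\ell\in\VG(\RR^n,\lambda)$.
\end{theorem}

Starting from a point and adding segments one at a time, one obtains the following.

\begin{corollary}[{\cite[Corollary 1.3]{AFS}}]\label{cor:zon}
Every zonotope, that is, every finite Minkowski sum of segments, is vertex generated.
\end{corollary}

The only earlier proof of Theorem \ref{thm:seg} known to us is the original one, which goes through the facial structure of $P$. It uses that the property passes to faces \cite[Lemma 2.2]{AFS}, that faces are additive under Minkowski sums, and a criterion, proved with normal cones, for a translated face of $P$ to be a face of $P+\ell$ \cite[Lemma 3.2]{AFS}. This criterion is applied in two separate arguments, once to a vertex and once to the minimal face containing a boundary point. We keep two things from that proof: the passage to the nearest point of $P$ in the direction of $\ell$, and the closing identity. The facial structure is replaced by \eqref{eq:move}, and the two arguments become one. The resulting proof quotes no other result, and it applies to all compact convex sets.

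The same minimization, carried out for many segments at once, gives an explicit form of \cite[Theorem 1.4]{AFS}. The original proof is an induction on the dimension, with new zonotopes chosen at each stage. Here $Z$ is written down at the start, and the statement gains the two properties of $Z$ listed below.

\begin{theorem}\label{thm:zon}
Let $P\subset\RR^n$ be a polytope with $N$ vertices. Then $P+Z$ is vertex generated for some zonotope $Z$. One may take $Z$ to lie in a hyperplane and to be a sum of $\binom N3$ segments.
\end{theorem}

The third theorem is proved in \cite{AFS} by two compactness arguments, with separate treatment of symmetric bodies, of points near the vertices and of points near the boundary. We show instead that it suffices to cut a strictly convex body by suitably placed, equally spaced parallel lines.

\begin{theorem}[{\cite[Theorem 1.5]{AFS}}]\label{thm:dense}
Every non-empty compact convex subset of $\RR^2$ is a Hausdorff limit of vertex generated polygons.
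\end{theorem}

The note is organized as follows. Section \ref{sec:seg} contains the whole proof of Theorem \ref{thm:seg}. Theorems \ref{thm:dense} and \ref{thm:zon} are proved in Section \ref{sec:constr}. In Section \ref{sec:rem} we show that vertex generated polytopes are closed neither under Minkowski addition nor under projections, which answers, for $\lambda=1/2$, two questions from \cite{AFS}. No result of \cite{AFS} is used in the proofs.

\section{Adding a segment}\label{sec:seg}

We prove Theorem \ref{thm:seg} in a pointwise form. The class $\VG(\RR^n,\lambda)$ is translation invariant, so we may take $\ell=[-u,u]$ with $u\ne0$. By compactness, each $x\in P+\ell$ has a representation
\begin{equation}\label{eq:min}
x=p+tu,\qquad p\in P,\quad t\in[-1,1],\quad |t|\text{ minimal}.
\end{equation}
Theorem \ref{thm:seg} is thus the case $G_\lambda(P)=P$ of the next proposition.

\begin{proposition}\label{prop:point}
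Let $P\subset\RR^n$ be a polytope, let $0<\lambda\le1/2$, and let $x$ and $p$ be as in \eqref{eq:min}. If $p\in G_\lambda(P)$, then $x\in G_\lambda(P+\ell)$.
\end{proposition}

\begin{proof}
Write $p=(1-\lambda)y+\lambda v$ with $y\in P$ and $v\in V(P)$. The sign of $u$ can be chosen so that
\begin{equation}\label{eq:ray}
t\ge0\qquad\text{and}\qquad v+su\notin P\ \text{ for all } s>0.
\end{equation}
For $t=0$ this is because $v$ is a vertex. Otherwise choose the sign for which $t>0$. If $v+su\in P$ for some $s>0$, then $[p,p+\lambda su]\subseteq P$ by \eqref{eq:move}, contrary to the minimality of $|t|$.

It follows that $v+u$ is a vertex of $P+\ell$. Indeed, suppose it is the midpoint of $p_1+t_1u$ and $p_2+t_2u$, with $p_i\in P$ and $|t_i|\le1$. Then $v+(1-\frac{t_1+t_2}2)u=\frac{p_1+p_2}2\in P$. So $t_1=t_2=1$ by \eqref{eq:ray}, and then $p_1=p_2=v$ since $v$ is a vertex.

Finally, $0\le t\le1$ and $\lambda\le1/2$ give $|t-\lambda|\le1-\lambda$, and therefore
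\[
x=(1-\lambda)\Big(y+\frac{t-\lambda}{1-\lambda}\,u\Big)+\lambda(v+u)\in G_\lambda(P+\ell).\qedhere
\]
\end{proof}

The proposition also contains the refinement \cite[Theorem 3.1]{AFS}, in which the boundary of $P$ is assumed to consist of $\lambda$-vertex generated facets.

\begin{corollary}
If $\partial P\subseteq G_\lambda(P)$ and $\ell=[-u,u]$, then
\[
(P+\ell)\setminus G_\lambda(P+\ell)\subseteq P\setminus G_\lambda(P).
\]
\end{corollary}

\begin{proof}
Let $x$ belong to the left hand side, and represent it as in \eqref{eq:min}. By Proposition \ref{prop:point}, $p\notin G_\lambda(P)$. So $p$ is an interior point of $P$, and minimality forces $t=0$, that is, $x=p$.
\end{proof}

\begin{remark}
The finiteness of $V(P)$ played no role in this section. All the statements and proofs hold for any compact convex set, with extreme points in place of vertices.
\end{remark}

\section{Two explicit constructions}\label{sec:constr}

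From now on $\lambda=1/2$, so that $x\in G(P)$ if and only if $2x-v\in P$ for some $v\in V(P)$.

\subsection{Denseness in the plane}

We shall triangulate a polygon so that each triangle is half of a parallelogram contained in the polygon. The next lemma shows that this is enough. A related reflection in the midpoint of a chord appears in \cite[Section 4.1]{AFS}.

\begin{lemma}\label{lem:tri}
Let $a,b,c$ be vertices of a polygon $Q$, not necessarily distinct. If $a+b-c\in Q$, then $\conv\{a,b,c\}\subseteq G(Q)$.
\end{lemma}

\begin{proof}
Let $x=\alpha a+\beta b+\gamma c$ be a convex combination. If $\alpha\ge1/2$ then $2x-a\in Q$, and if $\beta\ge1/2$ then $2x-b\in Q$. Otherwise $2x-c=c+2\alpha(a-c)+2\beta(b-c)$ lies in the parallelogram $\conv\{c,a,b,a+b-c\}\subseteq Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Strictly convex bodies with non-empty interior are dense among non-empty compact convex sets (see \cite[Section 2.7]{Sch}), so it suffices to approximate such a body $K$. Suppose $K$ contains a disc of radius $r$, and let $0<h<r$.

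Let $[s_-,s_+]$ be the projection of $K$ to the first axis. The length of the vertical chord of $K$ over $s$ is continuous in $s$ and vanishes exactly at $s_\pm$. By the intermediate value theorem, some two vertical chords at distance $h$ have equal length. Translate $K$ so that they lie over $0$ and $h$.

Let $Q$ be the convex hull of the points of $\partial K$ whose first coordinate is in $h\mathbb Z\cup\{s_-,s_+\}$. By strict convexity, all these points are vertices of $Q$. The center of any disc of radius $h$ in $K$ belongs to $Q$, as one sees from its horizontal diameter. Hence $Q$ contains the copy of $K$ shrunk by the factor $1-h/r$ about the center of the disc of radius $r$. The Hausdorff distance between $Q$ and $K$ is therefore at most $(h/r)\operatorname{diam}K$, and it remains to show that $Q$ is vertex generated.

Write $Q=\{(s,y):s_-\le s\le s_+,\ f(s)\le y\le g(s)\}$ with $f$ convex and $g$ concave, and put $w=g-f$. The chords over $h\mathbb Z$ cut $Q$ into trapezoids, the two outermost being triangles. The piece over $[0,h]$ is a parallelogram, so Lemma \ref{lem:tri} applies to both its halves. By symmetry, we need only consider a piece over $[s,s+\delta]$ with $s\ge h$ and $0<\delta\le h$. Since $w$ is concave and $w(0)=w(h)$,
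\[
w(s-\delta)\ge w(s)\ge w(s+\delta).
\]
The piece is the union of $\conv\{a,c,d\}$ and $\conv\{a,b,c\}$, where
\[
a=(s,f(s)),\quad b=(s,g(s)),\quad c=(s+\delta,g(s+\delta)),\quad d=(s+\delta,f(s+\delta)).
\]
For the first triangle, $a+c-d=(s,f(s)+w(s+\delta))\in[a,b]$. For the second, $a+b-c=(s-\delta,y)$ with $y=f(s)+g(s)-g(s+\delta)$, and this point is in $Q$ because
\begin{align*}
y&=2g(s)-g(s+\delta)-w(s)\ge g(s-\delta)-w(s-\delta)=f(s-\delta),\\
y&\le 2f(s)-f(s+\delta)+w(s)\le f(s-\delta)+w(s-\delta)=g(s-\delta).
\end{align*}
By Lemma \ref{lem:tri}, both triangles lie in $G(Q)$.
\end{proof}

\subsection{Adding a zonotope to an arbitrary polytope}

For $\theta\in\RR^n$, let $F_\theta(P)$ be the face of $P$ on which $\iprod{\theta}{\cdot}$ is maximal, so that $F_0(P)=P$. Directly from this definition, $F_\theta(P+Q)=F_\theta(P)+F_\theta(Q)$. The idea of enclosing a polytope in the sum of a horizontal zonotope and the segment between its lowest and highest vertices is taken from \cite[Section 4.3]{AFS}. We use one height function for all the faces, and let a minimal representation select the face which is needed.

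\begin{proof}[Proof of Theorem \ref{thm:zon}]
Fix a non-zero linear functional, called height, which is injective on $V(P)$. For any three vertices $a,v,b$ of increasing height, take the vector leading to $v$ from the point of $[a,b]$ which has the same height as $v$. Call these vectors $u_1,\dots,u_m$, where $m=\binom N3$, and set
\[
Z=\sum_{i=1}^m[-u_i,u_i].
\]
This zonotope lies in the hyperplane of height zero.

Given $x\in P+Z$, write $x=p+\sum t_iu_i$ with $p\in P$, $|t_i|\le1$ and $\sum|t_i|$ minimal. Changing signs of the $u_i$, we may assume that all $t_i\ge0$. The closed cone $\{\rho(q-p):\rho\ge0,\ q\in P\}$ is disjoint from $\conv\{u_i:t_i>0\}$, since moving $p$ slightly along a common vector would decrease $\sum t_i$. Separating these two sets strictly, we find $\theta$ such that
\[
p\in F:=F_\theta(P),\qquad \iprod{\theta}{u_i}>0\ \text{ whenever } t_i>0.
\]
(If all the $t_i$ vanish, take $\theta=0$.) Changing signs of those $u_i$ for which $t_i=0$, we may assume that $\iprod{\theta}{u_i}\ge0$ for all $i$. Let $J=\{i:\iprod{\theta}{u_i}>0\}$. Then
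\[
F_\theta(P+Z)=F+Z_0+z,\qquad\text{where}\quad Z_0=\sum_{i\notin J}[-u_i,u_i],\quad z=\sum_{i\in J}u_i.
\]

Let $a$ and $b$ be the lowest and highest vertices of $F$, and let $B=[a,b]+Z_0$. For any other vertex $v$ of $F$, the vector attached to $a,v,b$ is orthogonal to $\theta$, so $v\in B$. Thus $p\in F\subseteq B$, and Corollary \ref{cor:zon} provides $e\in V(B)$ with $2p-e\in B\subseteq P+Z_0$. The point $e$ is a vertex of $a+Z_0$ or of $b+Z_0$, which are the bottom and top faces of $F+Z_0$. Hence $e+z$ is a vertex of $P+Z$. Since $t_i=0$ for $i\notin J$,
\[
2x-(e+z)=(2p-e)+\sum_{i\in J}(2t_i-1)u_i\in P+Z.\qedhere
\]
\end{proof}

\section{A concluding remark}\label{sec:rem}

The introduction of \cite{AFS} leaves open whether the classes $\VG(\RR^n,\lambda)$ are closed under Minkowski addition, and whether they are closed under projections. For $\lambda=1/2$ both answers are negative. In particular, the segment in Theorem \ref{thm:seg} cannot be replaced by an arbitrary vertex generated polytope.

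\begin{proposition}
There exist $P,Q\in\VG(\RR^2)$ with $P+Q\notin\VG(\RR^2)$. Moreover, $P\times Q\in\VG(\RR^4)$ has an orthogonal projection which is not vertex generated.
\end{proposition}

\begin{proof}
Let $v_1,v_2,v_3\in\RR^2$ be unit vectors with sum zero, let $T$ be their convex hull, and let $\ell_i=[-\frac34v_i,\frac34v_i]$. The pentagon $P=T+\ell_1$ is the union of the rectangle $[v_2,v_3]+\ell_1$ and the triangle with vertices $a=v_2+\frac34v_1$, $b=v_3+\frac34v_1$ and $c=\frac74v_1$. The point $a+b-c=-\frac54v_1$ lies in the rectangle, so $P$ is vertex generated by Lemma \ref{lem:tri}. By symmetry and Theorem \ref{thm:seg}, so is $Q=T+\ell_2+\ell_3$.

Let $K=P+Q=2T+\ell_1+\ell_2+\ell_3$. For each $i$, the minimum of $\iprod{\cdot}{v_i}$ on $K$ equals $-1-\frac34(1+\frac12+\frac12)=-\frac52$. Every vertex $e$ of $K$ is the face in some generic direction $\theta$, so
\[
e=2v_i+\frac34\sum_{j=1}^3\varepsilon_jv_j,\qquad \varepsilon_j=\operatorname{sign}\iprod{\theta}{v_j},
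\]
where $i$ maximizes $\iprod{\theta}{v_i}$. As $\sum v_j=0$, we have $\varepsilon_i=1$, and at least one of the other two signs is $-1$. Hence $\iprod{e}{v_i}\ge2+\frac34>\frac52$, and so $-e\notin K$. This shows that $0\in K\setminus G(K)$.

Finally, $P\times Q$ is vertex generated because $V(P\times Q)=V(P)\times V(Q)$, and its orthogonal projection to the diagonal of $\RR^2\times\RR^2$ is similar to $K$.
\end{proof}

\end{document}
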